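# Ricci flow on conic surfaces by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the theorems of Mazzeo, Rubinstein and Sesum on Ricci flow with cone angles below $2\pi$. These cover existence and polyhomogeneity for fixed or varying angles, exponential convergence under Troyanov's condition, and the behaviour of the flow when that condition fails. We use no linear parabolic theory on cones, no Moser–Trudinger inequality, no differential Harnack inequality and no $\mathcal W$-entropy.

## 1. Results

Let $M$ be a closed connected Riemann surface, let $P=\{p_1,\dots,p_k\}$ with $k\ge1$, and let $\beta_j\in(0,1)$. A *conic metric* is a conformal metric on $M\setminus P$ that has the form $e^v|z|^{2\beta_j-2}|dz|^2$ near $p_j$, with $v$ bounded. We call it *continuous* if it is continuous on $M\setminus P$ and each $v$ extends continuously to $z=0$.

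With $R$ the scalar curvature, the normalized Ricci flow for metrics of area one is
$$\partial_tg=(\rho-R)g\quad\text{on }M\setminus P,\qquad \rho=4\pi\Big(\chi(M)-\sum_j(1-\beta_j)\Big).\tag{1}$$
Troyanov's condition is
$$\rho<8\pi\min_j\beta_j.\tag{T}$$
It is automatic if $\rho\le0$. If $\rho>0$, then $M=S^2$, and (T) says that $1-\beta_j<\sum_{i\ne j}(1-\beta_i)$ for all $j$. This forces $k\ge3$. The *football case* is $M=S^2$, $k=2$, $\beta_1=\beta_2$.

We write $g=e^\phi g_\beta$, where $g_\beta$ is the model conic metric defined in §2.

**Theorem A.** *Let $\beta_j:[0,T]\to(0,1)$ be smooth, and let $g_0$ be a continuous conic metric of area one with angles $2\pi\beta_j(0)$.*

1. *Equation (1) has a solution $g(t)=e^{\phi}g_{\beta(t)}$ with $g(0)=g_0$, where $\phi$ is continuous on $M\times[0,T]$ and smooth on $(M\setminus P)\times(0,T]$. It is the only solution with $\phi$ bounded. If $g_0$ is $C^{2,\gamma}_{\rm loc}$ on $M\setminus P$, then $g(t)\to g_0$ in $C^2_{\rm loc}$ there.*
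2. *For $t>0$, the function $\phi$ and all its time derivatives are polyhomogeneous. More precisely, at $p_j$ they have complete, termwise differentiable expansions in the functions*
$$z^a\bar z^b|z|^{2n\beta_j(t)}(\log|z|)^l,\qquad a,b,n,l\in\mathbb N_0,\quad l=0\text{ if }n=0.\tag{2}$$
*No logarithms occur if $\beta_j$ is constant.*

In particular, the flow with fixed angles exists for all time. The next two theorems concern that flow.

**Theorem B.** *If (T) holds, $g(t)$ converges to the unique conic metric $e^{\phi_\infty}g_\beta$ of constant curvature and area one, and*
$$\sup_M|\phi(t)-\phi_\infty|+\sup_M|R-\rho|\le Ce^{-ct}\qquad(t\ge1).$$
*All derivatives of $\phi$, taken near $P$ with respect to $z\partial_z$ and $\bar z\partial_{\bar z}$, also converge exponentially.*

**Theorem C.** *Suppose that (T) fails.*

1. *Let $\Delta_gf=R-\rho$ with $f$ bounded, and put $\mu=\nabla^2f-\frac12(\Delta_gf)g$ and $X=\nabla R+R\nabla f$. Then $\int(|\mu|^2+|X|^2)\,dA\to0$ as $t\to\infty$.*
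2. *Exclude the football case, and let $p_1$ have the smallest angle. As $t\to\infty$, the area measure converges to $\delta_{p_1}$, and $g(t)/g_0\to0$ locally uniformly on $M\setminus\{p_1\}$. So the conformal factor blows up exactly at $p_1$.*

### Relation to the original statements

Theorems A, B and C contain Theorems 1.1, 1.3 and 1.4 of [MRS]. The football must be excluded from C(2), because it carries a stationary solution. The initial metrics of [MRS] have bounded curvature, so they are continuous by fact (E) in §2.

The normalization in (1) loses nothing. Given any constant $\rho_0$ and any initial area $A(0)$, solve $A'=\rho_0A-\rho(t)$ and put $\tau=\int_0^tA^{-1}$. Then $A(t)\tilde g(\tau)$ solves $\partial_tg=(\rho_0-R)g$ exactly when $\tilde g$ solves (1). That flow therefore exists as long as $A>0$.

Theorem 1.2 of [MRS] is the linear estimate on which their proofs rest. We bypass it and do not reprove it. The expansion it provides for the flow follows from (2).

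### Previous proofs

The proof in [MRS] uses the microlocal structure of the conic heat kernel. For convergence it adds Troyanov's Moser–Trudinger inequality, Perelman's noncollapsing, a Harnack inequality and Struwe's argument.

Yin, who began the study of this flow, proved long-time existence and the expansion for arbitrary fixed angles by developing a linear theory of weak solutions [Y]. Chen and Wang developed a conic Schauder theory [CW].

Phong, Song, Sturm and Wang [PSSW] reproved convergence under (T) using Yin's existence theory and Perelman's estimates. They also identified the Gromov–Hausdorff limit when (T) fails, which we do not treat. Wang [W] and Liu–Zhang [LZ] constructed fixed-angle flows by smoothing, and [LZ] obtains locally smooth convergence through uniform Perelman estimates.

### What is new

We also use smoothing. The simplifications are these.

- One bounded barrier controls $\phi$ and all its time derivatives. It replaces the linear theory, and it handles varying angles on the whole interval $[0,T]$.
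- Under (T), this local-in-time estimate and one use of Jensen's inequality give all the uniform bounds. Perelman's estimates are not needed.
- When (T) fails, a weighted Poincaré inequality replaces noncollapsing. With Jensen's inequality it also replaces multiplier ideal sheaves and locates the blow-up point.

We use textbook elliptic and parabolic theory on smooth surfaces, and Bishop–Gromov comparison. Like [MRS], we also quote the following static facts [T1, T2, LT].

**(S)** *Under (T) there is at most one conic metric of constant curvature and area one. If (T) fails there is none, except in the football case.*

We need (S) only for the word "unique" in Theorem B and for C(2). Existence of the constant curvature metric is a consequence of our proof.

## 2. Setup

Fix a smooth conformal metric $h$ of area one. The symbol $\Delta$ and integrals with no measure refer to $h$. The symbols $\nabla$, $|\cdot|$, $\Delta_g$ and $dA$ refer to $g$. We write $\Box=\partial_t-\Delta_g$ and $v^{(m)}=\partial_t^mv$.

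Let $G\ge1$ be a symmetric Green function of $h$, so that $-\Delta G(x,\cdot)=\delta_x-1$ and $G=-\frac1{2\pi}\log d_h+O(1)$. Write $Ga=\int G(\cdot,y)a(y)$. For $p>1$, this operator maps $L^p$ boundedly into $C^0$. We also use the following fact.

**(E)** If $v$ is bounded and $\Delta v\in L^p$ on $M\setminus P$, with $p>1$, then $v\in W^{2,p}(M)\subset C^\alpha\cap W^{1,2}$, with the usual estimate.

Indeed, locally $v$ differs from a Newtonian potential by a bounded harmonic function, whose singularity is removable. In particular, Green's formula holds for such functions with no boundary terms.

The function $s_j=e^{-4\pi G(p_j,\cdot)}$ is smooth. Near $p_j$ it is $|z|^2$ times a smooth positive function, and $\Delta\log s_j=-4\pi$ off $p_j$. Choose a smooth $\ell$ with $\Delta\ell=R_h-4\pi\chi(M)$. For $0\le\varepsilon\le\frac12$ put
$$w=w_\varepsilon=e^\ell\prod_j(s_j+\varepsilon)^{\beta_j-1},\qquad\psi=\log w,\qquad g_\beta=w_0h.$$
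We solve
$$\dot u=\Delta\phi+\rho(u-1),\qquad u=we^\phi,\qquad g=uh.\tag{3}$$
This equation preserves $\int u=1$. Put
$$U=Gu,\qquad S=(\rho-\Delta\phi)/u.$$
Then $\dot g=(\rho-S)g$. Since $Ru=R_h-\Delta\log u$,
$$(R-S)u=\sum_j(1-\beta_j)\big(4\pi+\Delta\log(s_j+\varepsilon)\big)\ge0.$$
The inequality holds because $x\mapsto\log(e^x+\varepsilon)$ is convex with slope in $[0,1]$. For $\varepsilon=0$ we have $S=R$ off $P$, so (3) is (1).

We need three formulas. The first two are immediate, and the third is Bochner's formula combined with $R\ge S$:
$$\Box\phi=\rho-\rho/u-\dot\psi,\qquad \Box\dot v=\partial_t\Box v-(\dot\phi+\dot\psi)(\dot v-\Box v),\tag{4}$$
$$\Box|\nabla v|^2\le2\langle\nabla v,\nabla\Box v\rangle-\rho|\nabla v|^2-2|\nabla^2v|^2.\tag{5}$$

All singular terms will be measured by
$$\Lambda=\prod_j(s_j+\varepsilon)^{-3\beta_j/4}\ge1+c.$$
All constants are independent of $\varepsilon$. We have $w\ge c$. There is $p>1$ such that $w\Lambda(\log\Lambda)^N$ is bounded in $L^p$ for each $N$. Since $|ds_j|_h^2\le Cs_j$,
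$$|\psi^{(i)}|\le C_i\log\Lambda\quad(i\ge1),\qquad|\nabla\psi^{(i)}|\le C_ie^{-\phi/2}\Lambda^{2/3}\quad(i\ge0).\tag{6}$$

## 3. The barrier and the main estimate

**Proposition 1.** *Let $\varepsilon>0$, and let $\phi(0)$ be smooth with $\int u(0)=1$. Then (3) has a smooth solution on $M\times[0,T]$, and $|\phi|\le\max|\phi(0)|+C$. Moreover, for all $m\ge0$ and $\tau>0$,*
$$|\phi^{(m)}|+|\nabla\phi^{(m)}|+\|\phi^{(m)}\|_{W^{2,p}}\le C_{m,\tau}\quad\text{on }[\tau,T].\tag{7}$$
*The constants depend on $\phi(0)$ only through an upper bound for $U(0)$.*

For $\varepsilon>0$, (3) is a smooth quasilinear parabolic equation on a closed surface. By the Krylov–Safonov and Schauder estimates, its solution continues as long as $\phi$ is bounded. So only the estimates need proof.

### The barrier

Define $\xi$ by $\dot\xi=\phi+\rho\xi$ and $\xi(0)=-U(0)$. The function $u-1-\Delta\xi$ vanishes initially and solves $\dot y=\rho y$. Hence $\Delta\xi=u-1$.

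Write $\hat a=a/\int a$. The functions $G\hat w$ and $G\widehat{w\Lambda}$ are bounded, and so are their time derivatives. The function $\xi_1=\xi+G\hat w$ satisfies
$$\Delta\xi_1=u-\hat w,\qquad\dot\xi_1=\phi+\rho\xi_1+O(1).$$
By the first identity, $\phi\le C$ at a spatial maximum of $\xi_1$, and $\phi\ge-C$ at a spatial minimum. The second identity then bounds $\xi_1$, and hence $\xi$.

The barrier is
$$B=\xi+G\widehat{w\Lambda}+\text{const},\qquad 1\le B\le C.$$
It satisfies $\Delta B=u-\widehat{w\Lambda}$, so $\Box B\ge\phi+c\Lambda e^{-\phi}-C$. With $x=\log\Lambda-\phi$,
$$\phi+c\Lambda e^{-\phi}=\log\Lambda-x+ce^x\ge\log\Lambda+|x|+\tfrac c2e^x-C.$$
Since $|\phi|\le\log\Lambda+|x|$, we obtain
$$\boxed{\ \Box B\ge c\big(|\phi|+\log\Lambda+\Lambda e^{-\phi}\big)-C.\ }\tag{8}$$

By (4) and (6), $|\Box\phi|\le C(\log\Lambda+e^{-\phi})$. So, for suitable constants, $\pm\phi-CB-C't$ and $\pm t\phi-CB-C't$ are subsolutions of $\Box$. Therefore
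$$|\phi|\le\max|\phi(0)|+C,\qquad|\phi|\le C/t.$$
Auxiliary potentials more singular than the metric appear in [GP], and the factor $t$ is a device from [SoT].

### Time derivatives

Work on an interval $[a,b]\subset[0,T]$ on which $|\phi|\le C$. There (8) gives $\Box B\ge c\Lambda-C$.

Let $E$ denote any function of the form $C\Lambda^{3/4}$. Given $E$, we have $\Box(e^{Nt}B)>Ee^{Nt}B$ for large $N$. Comparing $1+Z$ with a large multiple of $e^{Nt}B$ at a first point of contact proves the following maximum principle:
$$\Box Z\le E(1+Z_+)\ \text{ and }\ Z(a)\le C\quad\Longrightarrow\quad Z\le C'\text{ on }[a,b].\tag{9}$$

The next lemma is Bernstein's method, in the form used by Hamilton [Ha].

**Lemma 2.** *Suppose that on $[a,b]$*
$$|v|\le C,\qquad|\Box v|^2\le E,\qquad|\nabla\Box v|\le E(1+|\nabla v|).$$
*Then $|\nabla v|$ is bounded on $[a',b]$ for each $a'>a$. If also $|\Box\dot v|\le2\dot v^2+E$, then so is $\dot v$.*

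*Proof.* By (5), $Z=(t-a)|\nabla v|^2+v^2$ satisfies $\Box Z\le E(1+Z)$. So (9) gives the first claim.

After increasing $a$ slightly, we may assume $|\nabla v|\le C$. Since $2|\nabla^2v|^2\ge(\Delta_gv)^2=(\dot v-\Box v)^2$, inequality (5) gives $\Box|\nabla v|^2\le E-\frac12\dot v^2$. Hence $Z=(t-a)^2(\pm\dot v+6|\nabla v|^2)$ satisfies
$$\Box Z\le2(t-a)|\dot v|-(t-a)^2\dot v^2+E\le E.$$
Apply (9) again. ∎

If every $E$ in the hypotheses is replaced by a constant, the ordinary maximum principle replaces (9). The lemma then needs no bound on $\phi$. We use this version in §6.

*End of the proof of Proposition 1.* Put $Q_m=\Box\phi^{(m)}$. By (4) and induction, $Q_m$ is a polynomial in $1/u$, in $\phi^{(1)},\dots,\phi^{(m)}$, and in the $\psi^{(i)}$ with $i\ge1$. Its coefficients are smooth functions of $t$. For $m\ge1$ it is affine in $\phi^{(m)}$, except for the term $-\dot\phi^2$ in $Q_1$.

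Suppose that $\phi^{(i)}$ is bounded for $i\le m$ and that $\nabla\phi^{(i)}$ is bounded for $i<m$. We know this for $m=0$, away from $t=0$. By (6), with $L=C(\log\Lambda)^N$ for some $N$,
$$|Q_m|\le L,\qquad|\nabla Q_m|\le L\big(\Lambda^{2/3}+|\nabla\phi^{(m)}|\big),\qquad|Q_{m+1}|\le2(\phi^{(m+1)})^2+L.$$
Lemma 2 now bounds $\nabla\phi^{(m)}$ and $\phi^{(m+1)}$ after an arbitrarily short time. This completes the induction.

Finally, $\Delta\phi^{(m)}=u(\phi^{(m+1)}-Q_m)$ is bounded in $L^p$, which gives the $W^{2,p}$ bound. ∎

## 4. Proof of Theorem A

### Existence

Mollify the initial function and add constants to make the area one. This gives smooth data $\phi_\varepsilon(0)$ converging uniformly to $\phi(0)$. By (7), the solutions are equicontinuous on $M\times[\tau,T]$. Elliptic regularity for the equations $\Delta\phi^{(m)}=u(\phi^{(m+1)}-Q_m)$ bounds all their derivatives locally on $(M\setminus P)\times(0,T]$.

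For equicontinuity at $t=0$, fix $\delta>0$. Choose a smooth $\eta$ on $M$ with $|\phi_\varepsilon(0)-\eta|\le\delta$ for small $\varepsilon$. Since $\phi_\varepsilon$ is bounded on $[0,T]$,
$$|\Box(\phi_\varepsilon-\eta)|\le C_\eta\log\Lambda\le\delta\,\Box B+C_{\delta,\eta}.$$
Hence $|\phi_\varepsilon-\eta|\le\delta+\delta B+C_{\delta,\eta}t$.

By Arzelà–Ascoli, a subsequence converges uniformly on $M\times[0,T]$, and smoothly on compact subsets of $(M\setminus P)\times(0,T]$. The limit solves (1).

If $g_0\in C^{2,\gamma}_{\rm loc}(M\setminus P)$, the mollified data are bounded in that space. The local Krylov–Safonov and Schauder estimates then hold up to $t=0$, and give $g(t)\to g_0$ in $C^2_{\rm loc}$.

### Uniqueness

Let $\phi$ and $\tilde\phi$ be bounded solutions on $M\setminus P$, continuous up to $t=0$, with the same initial value. Put $r(t)=\int_0^t\rho$ and $\Psi=\int_0^te^{-r}(\phi-\tilde\phi)$. Integrating (3) in time gives
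$$\Delta\Psi=e^{-r}(u-\tilde u)=a\dot\Psi,\qquad a\ge a_0>0.$$
Suppose that $\Psi+\delta\sum_j\log s_j-N\delta t$ has a positive maximum. It is attained off $P$ at a positive time. There $\dot\Psi\ge N\delta$ and $\Delta\Psi\le4\pi k\delta$, which is impossible if $Na_0>4\pi k$.

Letting $\delta\to0$ gives $\Psi\le0$. By symmetry $\Psi=0$, so $\phi=\tilde\phi$. In particular, the whole family $\phi_\varepsilon$ converges.

### The expansion

As Yin observed for fixed angles [Y], bounds on all time derivatives reduce the expansion to an elliptic problem.

On a coordinate disc $|z|\le1$ at $p_j$, write $g=e^v|z|^{2\beta-2}|dz|^2$ with $\beta=\beta_j(t)$. Then $v-\phi$ is smooth in $(z,t)$. With $\Delta_0$ the Euclidean Laplacian, the flow reads $\Delta_0v=(\partial_t-\rho)(e^v|z|^{2\beta-2})$. Differentiate in $t$, and then fix $t>0$:
$$|z|^2\Delta_0v^{(m)}=|z|^{2\beta}e^v\,\Pi_m\big(\log|z|,v^{(1)},\dots,v^{(m+1)}\big).\tag{10}$$
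Here $\Pi_m$ is a polynomial, and every $v^{(m)}$ is bounded.

Let $\mathcal A$ be the algebra spanned by the functions (2), and let $\mathcal A_+$ be the span of those with $n\ge1$. The operator $|z|^2\Delta_0$ maps $\mathcal A_+$ onto itself. Indeed, it is triangular in $l$, with diagonal entries $4(a+n\beta)(b+n\beta)\ne0$.

We claim that $v^{(m)}\in\mathcal A+O(|z|^q)$ for all $m$ and $q$. This holds for $q=0$. Assume it for some $q$ and all $m$, and choose a non-integer $q'\in(q+\beta,q+2\beta)$.

Every element of $\mathcal A$ is a constant plus $O(|z|^\delta)$ for some $\delta>0$. So Taylor's formula gives $e^v\in\mathcal A+O(|z|^q)$. The right side of (10) therefore lies in $\mathcal A_+ +O(|z|^{q'})$. Subtracting an element of $\mathcal A_+$ from $v^{(m)}$ leaves a bounded function $y$ with $\Delta_0y=O(|z|^{q'-2})$. Put
$$y_1(z)=\frac1{2\pi}\int_{|\zeta|<1}K(z/\zeta)\,\Delta_0y(\zeta)\,d^2\zeta,\qquad K(x)=\log|1-x|+\operatorname{Re}\sum_{1\le n<q'}\frac{x^n}n.$$
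The integral $\int_{\mathbb C}|K(z/\zeta)|\,|\zeta|^{q'-2}d^2\zeta$ converges, and by scaling it equals $C|z|^{q'}$. Thus $y_1=O(|z|^{q'})$. The function $y-y_1$ is bounded and harmonic off $0$, so it has a Taylor expansion. This proves the claim for $q'$, and hence for all $q$.

It remains to differentiate the expansion. In the coordinate $\log z$, the operator $|z|^2\Delta_0$ is the flat Laplacian on a half-cylinder. All derivatives of the coefficients $|z|^{2\beta}(\log|z|)^l$ are bounded there. Interior estimates for (10) therefore bound, by induction on the order, every derivative of every $v^{(m)}$. By interpolation, all these derivatives of an $O(|z|^q)$ remainder are $O(|z|^{q-1})$. Since $q$ is arbitrary, the expansion is termwise differentiable.

If $\beta_j$ is constant, no logarithm appears in (10), and none arises in the induction. In the polar coordinates $r=|z|^\beta/\beta$, $\theta=\arg z$, the expansion then begins
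$$\phi=a_0+r^{1/\beta}(a_{11}\cos\theta+a_{12}\sin\theta)+O(r^2).\qquad∎$$

## 5. Proof of Theorem B

From now on the angles are fixed, and constants are independent of both $t$ and $\varepsilon$. Apply Proposition 1 on $[t-1,t]$ and, for $\varepsilon=0$, pass to the limit. For every $\varepsilon\ge0$ we get:
$$\text{a bound on }U(t-1)\text{ implies the bounds (7) at time }t.\tag{11}$$
For $t>0$, the function $\phi$ is smooth in $t$ with values in $W^{2,p}$, even when $\varepsilon=0$. This justifies the following computations for all $\varepsilon\ge0$.

Define
$$\kappa=\log\int we^{\rho U},\qquad f=\rho U-\phi-\kappa,\qquad d\nu=e^fdA,\qquad H=\int f\,d\nu.$$
Then $\nu$ is a probability measure. By (3), $\Delta f=-\dot u$, that is, $\Delta_gf=S-\rho=-\dot\phi$. So $\dot U-f$ is constant in space, and hence so is $\Box f-\rho f$. The condition $\nu(M)=1$ determines the latter constant:
$$\Box f=\rho(f-H),\qquad\partial_t\nu=\rho(f-H)\nu.\tag{12}$$

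Put $\mathcal M=\int(\phi-\frac\rho2U)u$, the Mabuchi energy, and $Y=\int|\nabla f|^2dA$. Let $\lambda_1(g)$ be the first positive eigenvalue of $-\Delta_g$ on $W^{1,2}(M)$. It exists because $u\in L^p$ makes the embedding $W^{1,2}\subset L^2(dA)$ compact. Then
$$\mathcal M'=\int(\phi-\rho U)\dot u=-Y,\qquad Y'=2\rho Y-2\int(\Delta_gf)^2dA\le-2(\lambda_1-\rho)Y.\tag{13}$$

Set $\beta(q)=\beta_j$ if $q=p_j$, and $\beta(q)=1$ otherwise. The next lemma is a pointwise form of the $\alpha$-invariant argument of Tian and Berman; see [Be].

**Lemma 3.** *If $\rho<8\pi\beta(q)$, then $q$ has a neighbourhood with the following property: $\max U(t)\le C$ whenever the maximum is attained in it.*

*Proof.* Choose $a$ with $\rho_+/2<a<4\pi\beta(q)$. Jensen's inequality gives
$$aU(x)-\int\phi u=\int\big(aG(x,\cdot)-\phi\big)u\le\log\int e^{aG(x,\cdot)}w.$$
The right side is bounded for $x$ near $q$. Indeed, near $q$ the integrand is at most $C|x-y|^{-a/2\pi}|y-q|^{2\beta(q)-2}$, and the two exponents add up to more than $-2$.

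On the other hand, $\int\phi u\le\mathcal M+\frac{\rho_+}2\max U$, and $\mathcal M\le C$ by (13). At a maximum point $x$ we get $(a-\rho_+/2)\max U\le C$. ∎

For the rest of this section, $\varepsilon=0$.

**Lemma 4.** *If $t_i\to\infty$ and $U(t_i-1)\le C$, then a subsequence of $\phi(t_i)$ converges uniformly, and the limit metric has $R\equiv\rho$.*

*Proof.* By (11), a subsequence converges uniformly and $\mathcal M(t_i)$ is bounded. So $\int_1^\infty Y\,dt<\infty$. Together with $Y'\le2\rho Y$, this gives $Y\to0$. Hence $\Delta\phi+\rho(u-1)=-\Delta f$ tends to zero in distributions. ∎

**Lemma 5** (Lichnerowicz–Obata; compare [LT]). *Under (T), a conic metric with $R\equiv\rho$ has $\lambda_1>\rho$.*

*Proof.* We may assume $\rho>0$, so that $M=S^2$ and $k\ge3$. Suppose that $v$ is an eigenfunction with eigenvalue $0<\lambda\le\rho$. Then $\Delta v=-\lambda uv$ lies in $L^{p'}$ for some $p'>1$. So $v$ is bounded and $|\Delta v|\le Cw$.

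Green's representation shows that $|\nabla v|$ is bounded. Indeed, near a cone point,
$$|dv|_h(x)\le C+C\int_{\mathbb C}\frac{|y|^{\beta-2}}{|x-y|}\,d^2y\le C|x|^{\beta-1}.\tag{14}$$
On $M\setminus P$, Bochner's formula gives
$$\Delta_g\big(|\nabla v|^2+\tfrac\lambda2v^2\big)=2\big|\nabla^2v-\tfrac12(\Delta_gv)g\big|^2+(\rho-\lambda)|\nabla v|^2\ge0.$$
A bounded subharmonic function extends across $P$, so it is constant. Thus the trace-free Hessian of $v$ vanishes, and $\nabla v$ is a holomorphic vector field. Its $h$-length is $u^{-1/2}|\nabla v|$, which tends to zero at $P$. A holomorphic vector field on $S^2$ with three zeros vanishes identically. This is a contradiction. ∎

*Proof of Theorem B.* Under (T), finitely many neighbourhoods from Lemma 3 cover $M$. So $U\le C$, and by (11) the bounds (7) hold uniformly for $t\ge1$.

The eigenvalue $\lambda_1$ is continuous under uniform convergence of $\phi$. Lemmas 4 and 5 therefore give $\liminf_{t\to\infty}\lambda_1(g(t))>\rho$. By (13), $Y$ decays exponentially. This use of a spectral gap follows [PS].

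Next,
$$\int\dot\phi^2dA=\int\langle\nabla\dot\phi,\nabla f\rangle\,dA\le C\sqrt Y.$$
Since $u\ge c$ and $\dot\phi$ is bounded in $C^\alpha(M)$, interpolation gives $|R-\rho|=|\dot\phi|\le Ce^{-ct}$. Integrating in time gives exponential convergence of $\phi$.

The limit has constant curvature by Lemma 4, and it is unique by (S). The bounds on spatial derivatives from §4 are now uniform in $t$, so interpolation gives exponential convergence of the derivatives too. ∎

## 6. Proof of Theorem C

Now $\rho>0$. In §§6.1 and 6.2 we work with the smooth flows, $\varepsilon>0$, and pass to the limit at the end.

### 6.1. Uniform bounds

**Lemma 6** (Futaki [Fu]). *For real Lipschitz functions $v$, we have $\rho\operatorname{Var}_\nu v\le\int|\nabla v|^2d\nu$.*

*Proof.* Locally write $g=F|dz|^2$ and $d\nu=e^{-\Phi}dx\,dy$. Then $4\Phi_{z\bar z}=(\rho+R-S)F\ge\rho F$. Put $D=\partial_z-\Phi_z$.

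Consider the form $\int4F^{-1}|v_{\bar z}|^2d\nu$ on complex functions. It vanishes only on constants, and it equals $\int|\nabla v|^2d\nu$ for real $v$. An eigenfunction with eigenvalue $\lambda>0$ satisfies $-4DV=\lambda v$, where $V=F^{-1}v_{\bar z}$ is the coefficient of a global vector field. Apply $\partial_{\bar z}$, multiply by $\bar V$, and integrate:
$$\lambda\int F|V|^2d\nu=4\int|V_{\bar z}|^2d\nu+4\int\Phi_{z\bar z}|V|^2d\nu.$$
Hence $\lambda\ge\rho$. ∎

**Proposition 7.** *For $t\ge2$, the quantities $f$, $\nabla f$, $S$, $\nabla S$, $\dot S$ and $\nabla\dot S$ are uniformly bounded.*

Steps 2 and 4 below follow Perelman's argument; see [SeT, CS]. Step 3 replaces his noncollapsing theorem.

*Proof.* At $t=1$, the quantities $f$, $S$ and the diameter are bounded by Proposition 1. So is $\nabla f$, by Lemma 2 and (12). We work on $t\ge1$.

*Step 1: lower curvature bound.* Differentiating $Su=\rho-\Delta\phi$ gives $\Box S=S(S-\rho)$. The function $\sigma(t)=-\rho/(e^{\rho t}-1)$ solves the same equation and tends to $-\infty$ as $t\to0$. So
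$$R\ge S>\sigma\ge-Ce^{-\rho t}.$$
Consequently $g(t)\le Ce^{\rho t}g(1)$, and $\operatorname{diam}g(t)\le Ce^{\rho t/2}$. Thus the Gauss curvature is at least $-K^2$, for some $K=K(t)>0$ with $K\operatorname{diam}g(t)\le C$.

*Step 2: upper bound for $f$.* Jensen's inequality gives $H\ge0$. By (12) and Lemma 6,
$$H'=\rho\operatorname{Var}_\nu f-\int|\nabla f|^2d\nu\le0.$$
So $H\le C$, and $\dot f=S-\rho+\rho(f-H)\ge\rho(f-C_1)$ for some $C_1$. If $f>C_1$ at some point and time, then $f\to\infty$ uniformly on a small disc. By (12), the $\nu$-measure of that disc tends to infinity, which is impossible. Hence $f\le C_1$.

*Step 3: the diameter.* Fix $x$, and put $d=d_g(x,\cdot)$ and $\bar d=\int d\,d\nu$. Let $b=2/\sqrt\rho$. By Lemma 6 and Chebyshev's inequality, the annulus $\{|d-\bar d|\le b\}$ has $\nu$-measure at least $3/4$. By Step 2, its area is at least $\frac34e^{-C_1}$.

Write the area of $B(x,r)$ as $\int_0^rL$. By Bishop–Gromov, $L(r)/\sinh Kr$ is nonincreasing. Since $K\operatorname{diam}g\le C$, this gives $1\ge\int_0^rL\ge c\,rL(r)$. So if $\bar d>b$, the annulus has area at most $C/(\bar d-b)$. Therefore $\bar d\le C$.

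Every ball of radius $C+b$ thus has $\nu$-measure at least $3/4$. Any two such balls meet, so the diameter is bounded.

*Step 4: the gradient.* Put $v=C_1+1-f\ge1$. By (5) and (12),
$$\Box v\ge\rho v-C,\qquad\Box|\nabla v|^2\le\rho|\nabla v|^2-2|\nabla^2v|^2.$$
Suppose that $|\nabla v|^2/v$ attains its maximum $\lambda>0$ over $M\times[1,T]$ at a time $t>1$. At that point $2\nabla^2v(\nabla v)=\lambda\nabla v$, so $|\nabla^2v|\ge\lambda/2$. Hence
$$0\le\Box\big(|\nabla v|^2-\lambda v\big)\le C\lambda-\lambda^2/2.$$
So $|\nabla\sqrt v|\le C$. Also $\max f\ge0$, because $\int e^fdA=1$. Step 3 now bounds $v$, and hence $f$ and $\nabla f$.

*Step 5: curvature.* We have
$$\Box\big(S+2|\nabla f|^2\big)\le S(S-\rho)-2(S-\rho)^2+C.$$
The right side is negative when $S$ is large, so $S\le C$. By (4),
$$\Box\dot S=(3S-2\rho)\dot S-S(S-\rho)^2.$$
Apply Lemma 2 with constant $E$ on unit time intervals, first to $S$ and then to $\dot S$. This bounds $\nabla S$, $\dot S$ and $\nabla\dot S$. ∎

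### 6.2. Proof of C(1)

Put $\Sigma=S-\sigma$, so that $0<\Sigma\le C$ and $\Box\Sigma=\Sigma(S+\sigma-\rho)$. The Hamilton–Chow entropy [Ha, Ch], $N=\int\Sigma\log\Sigma\,dA$, is bounded. It satisfies
$$N'=-\int\frac{|\nabla S|^2}\Sigma\,dA+\int(S-\rho)^2dA+O(e^{-\rho t}).$$
The integrated Bochner formula and $R\ge S$ give
$$J:=\int\big((S-\rho)^2-S|\nabla f|^2\big)dA\ge2\int|\mu|^2dA.$$
Expanding the square and using $\int\langle\nabla S,\nabla f\rangle\,dA=-\int(S-\rho)^2dA$, we find
$$J+\int\frac{|\nabla S+\Sigma\nabla f|^2}\Sigma\,dA=-N'+O(e^{-\rho t}).$$
Hence the nonnegative function $I_\varepsilon(t)=J+\int|\nabla S+S\nabla f|^2dA$ satisfies $\int_2^\infty I_\varepsilon\,dt\le C$.

Since $\nabla\dot f=\nabla S+\rho\nabla f$, Proposition 7 also gives $I_\varepsilon+|I_\varepsilon'|\le C$. Along a subsequence $\varepsilon\to0$, the $I_\varepsilon$ therefore converge to an integrable Lipschitz function $I\ge0$. Such a function tends to zero. By Fatou's lemma, the conic flow satisfies
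$$\int\big(2|\mu|^2+|X|^2\big)dA\le I(t)\longrightarrow0.\qquad∎$$

**The modified flow.** In [MRS] this result is also stated for $\hat g=\Theta_t^*g$, where $\Theta_t$ is the flow of $\nabla f$. Wherever $\Theta_t$ is defined, $\partial_t\hat g=2\Theta_t^*\mu=2\hat\mu$.

On compact intervals of positive time, $\nabla f$ and its divergence are bounded, by (7) and (14). A trajectory that reaches $P$ spends time at least $c\delta$ in the $\delta$-neighbourhood of $P$, which has area $O(\delta^2)$. So such trajectories form a null set, in either time direction. A change of variables then gives $\int|\hat\mu|^2d\hat A=\int|\mu|^2dA$.

If $g_0$ has bounded curvature, as in [MRS], these bounds hold down to $t=0$. To see this, write $\Delta\phi(0)=aw_0$ with $a$ bounded. Take $\phi_\varepsilon(0)=c_\varepsilon-G(a_\varepsilon w_\varepsilon)$, where the $a_\varepsilon$ are smooth, uniformly bounded, and converge to $a$ almost everywhere. Then $S(0)$ is uniformly bounded, and $\Box S=S(S-\rho)$ keeps it bounded for a short time.

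### 6.3. Proof of C(2)

Let $\varepsilon=0$. The bound $|f|\le C$ passes to the limit, so
$$\phi=\rho U-\kappa+O(1),\qquad\kappa\ge\log\int w.\tag{15}$$
Lemma 6, the bound on $f$ and the conformal invariance of the Dirichlet integral also give
$$\operatorname{Var}_{dA}v\le C\int|dv|_h^2\qquad(v\in C^\infty(M),\ t\ge2).\tag{16}$$

*The maximum points of $U$ tend to $p_1$.* By Lemma 4 and (S), $\max U(t)\to\infty$. For $q\ne p_1$,
$$\rho\le4\pi\big(\beta_1+\beta(q)\big)\le8\pi\beta(q),$$
and equality holds throughout only in the football case. By Lemma 3, the maximum points cannot accumulate at $q$.

Now take any sequence $t_i\to\infty$ along which $dA$ converges weakly to a probability measure $\omega$.

*If $\omega(\{q\})=0$, then $U(t_i)$ is bounded near $q$.* This is the Brezis–Merle argument [BM]. Given $\delta>0$, choose a disc $\Omega$ around $q$ whose $g(t_i)$-area is at most $\delta$ for large $i$. Near $q$ we have $U\le C+G(1_\Omega u)$. By Jensen's inequality,
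$$e^{2\pi G(1_\Omega u)(x)/\delta}\le\frac{\int_\Omega e^{2\pi G(x,\cdot)}u}{\int_\Omega u}.$$
The right side has bounded integral in $x$, because $e^{2\pi G}\le C/d_h$. By (15), $u\le Cwe^{\rho U}$. For small $\delta$, Hölder's inequality therefore bounds $u$ near $q$ in $L^{p'}$, for some $p'>1$. Hence $U$ is bounded on a smaller disc.

*The limit is $\delta_{p_1}$.* The last two claims show that $a=\omega(\{p_1\})>0$. Inequality (16) passes to $\omega$. Apply it to logarithmic cutoffs that tend to $1_{\{p_1\}}$ and whose Dirichlet integrals tend to zero. We get $a(1-a)=0$, so $\omega=\delta_{p_1}$.

It follows that $U(t_i)$ is locally bounded on $M\setminus\{p_1\}$. Lower semicontinuity of $G$ gives $\liminf U(t_i)\ge G(p_1,\cdot)$. Since $\rho\ge8\pi\beta_1$, Fatou's lemma yields
$$\liminf e^{\kappa(t_i)}\ge\int we^{\rho G(p_1,\cdot)}=\infty.$$
By (15), $\phi(t_i)\to-\infty$ locally uniformly on $M\setminus\{p_1\}$.

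Every sequence of times tending to infinity has a subsequence of this kind, so both limits hold as $t\to\infty$. Finally, the area concentrates at $p_1$, so the supremum of $g(t)/g_0$ over any neighbourhood of $p_1$ tends to infinity. ∎

## References

- [Be] R. Berman, *A thermodynamical formalism for Monge–Ampère equations, Moser–Trudinger inequalities and Kähler–Einstein metrics*, Adv. Math. 248 (2013).
- [BM] H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. PDE 16 (1991).
- [Ch] B. Chow, *On the entropy estimate for the Ricci flow on compact 2-orbifolds*, J. Differential Geom. 33 (1991).
- [CS] T. Collins, G. Székelyhidi, *The twisted Kähler–Ricci flow*, arXiv:1207.5441.
- [CW] X. Chen, Y. Wang, *Bessel functions, heat kernel and the conical Kähler–Ricci flow*, arXiv:1305.0255.
- [Fu] A. Futaki, *Kähler–Einstein metrics and integral invariants*, Lecture Notes in Math. 1314 (1988).
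- [GP] H. Guenancia, M. Păun, *Conic singularities metrics with prescribed Ricci curvature*, J. Differential Geom. 103 (2016).
- [Ha] R. Hamilton, *The Ricci flow on surfaces*, Contemp. Math. 71 (1988).
- [LT] F. Luo, G. Tian, *Liouville equation and spherical convex polytopes*, Proc. AMS 116 (1992).
- [LZ] J. Liu, X. Zhang, *The conical Kähler–Ricci flow on Fano manifolds*, arXiv:1402.1832; see also arXiv:1601.00060.
- [MRS] R. Mazzeo, Y. Rubinstein, N. Sesum, *Ricci flow on surfaces with conic singularities*, Anal. PDE 8 (2015); arXiv:1306.6688.
- [PS] D. H. Phong, J. Sturm, *On stability and the convergence of the Kähler–Ricci flow*, J. Differential Geom. 72 (2006).
- [PSSW] D. H. Phong, J. Song, J. Sturm, X. Wang, *The Ricci flow on the sphere with marked points*, arXiv:1407.1118; *Convergence of the conical Ricci flow on $S^2$ to a soliton*, arXiv:1503.04488.
- [SeT] N. Sesum, G. Tian, *Bounding scalar curvature and diameter along the Kähler Ricci flow (after Perelman)*, J. Inst. Math. Jussieu 7 (2008).
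- [SoT] J. Song, G. Tian, *The Kähler–Ricci flow through singularities*, Invent. Math. 207 (2017).
- [T1] M. Troyanov, *Metrics of constant curvature on a sphere with two conical singularities*, Lecture Notes in Math. 1410 (1989).
- [T2] M. Troyanov, *Prescribing curvature on compact surfaces with conical singularities*, Trans. AMS 324 (1991).
- [W] Y. Wang, *Smooth approximations of the conical Kähler–Ricci flows*, Math. Ann. 365 (2016).
- [Y] H. Yin, *Analysis aspects of Ricci flow on conical surfaces*, arXiv:1605.08836.
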